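# Nested and uniform unboundedness for higher-order recursion schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is decidable whether a nondeterministic higher-order recursion scheme generates finitely many trees. We prove a stronger theorem: for every scheme, safe or not, and every $k$, one can compute the set of trees of Strahler number at most $k$ in the downward closure of its language. This follows from a gap theorem for counters that handles arbitrarily nested unboundedness. We also show that the gap cannot be closed. Model checking against alternating B-automata is undecidable already for unsafe schemes of order 2, which answers a question of Barozzini, Clemente, Colcombet and Parys.

## 1. Results

### Previous work

Parys [10] gave a type system that decides whether the language $L(G)$ of finite trees generated by a scheme $G$ is finite. The strongest known extensions fall into two groups.

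*For all schemes*, simultaneous unboundedness is decidable: given finitely many letters, does $L(G)$ contain, for every $n$, a tree with at least $n$ occurrences of each? This is due to Clemente, Parys, Salvati and Walukiewicz [4], after Hague, Kochems and Ong [7] treated the safe case. Parys [11] determined its complexity, and it underlies model checking for logics with the quantifier U [12, 2]. By Zetzsche's theorem [15], it makes downward closures of *word* languages computable. Tight bounds on their size are known for indexed languages [9].

*For safe schemes*, Barozzini, Clemente, Colcombet and Parys [3] proved that model checking against alternating B-automata is decidable. From this they obtained decidability of their diagonal problem for trees, and then computability of downward closures of *tree* languages. They left open whether safety can be dropped from their model-checking theorem. Safety is a real restriction, even for word languages [14].

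### New results

No safety assumption is made below.

The *embedding* order $\sqsubseteq$ on finite ranked trees is the least preorder that is compatible with the letters and satisfies $t_i\sqsubseteq a(t_1,\dots,t_k)$. We write ${\downarrow}L$ and ${\uparrow}L$ for the downward and upward closures of $L$.

The *Strahler number* of a leaf is 0. At an inner node it is the maximum over the children, plus one if at least two children attain that maximum. The set $\mathcal S_k$ of trees of Strahler number at most $k$ is regular and downward closed.

**Theorem 1.** Given a scheme $G$ and $k\in\mathbb N$, one can compute a finite tree automaton for ${\downarrow}L(G)\cap\mathcal S_k$. In particular, ${\downarrow}L(G)$ is computable whenever the Strahler numbers in $L(G)$ are bounded.

The case $k=0$ contains the computability of downward closures of word languages. The case $k=1$ contains the finiteness theorem of [10], because $L(G)$ is finite exactly when ${\downarrow}L(G)\cap\mathcal S_1$ is. It also decides, for example, whether ${\downarrow}L(G)$ contains, for every $n$, a comb with $n$ teeth of length $n$. Here the number of quantities that must be large is itself unbounded.

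Theorem 1 follows from a more general statement. A *counter alphabet* with $s$ counters is a ranked alphabet in which every letter carries a vector from
$$\Omega=\{\mathsf{nop},\mathsf{res},\mathsf{inc},\mathsf{chk}\}^s .$$
Counters start at 0 at the root and are passed down every branch. The operation $\mathsf{res}$ resets a counter, $\mathsf{inc}$ increments it, and the other two leave it unchanged. A *$j$-check* is a node whose $j$-th operation is $\mathsf{chk}$. Its *value* is the value of counter $j$ at that node.

A tree is *$n$-good* if all its checks have value at least $n$. For nondecreasing $F:\mathbb N\to\mathbb N$, a tree is *$F$-good* if, for each $j$, all its $j$-checks have value at least $F(r_j)$, where $r_j$ is its number of $j$-checks.

**Theorem 2 (gap theorem).** There is an algorithm that, given a scheme $G$ over a counter alphabet, outputs a true statement among the following two:

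- **(A)** For every $n$, $L(G)$ contains an $n$-good tree.
- **(B)** For some nondecreasing $F$, $L(G)$ contains no $F$-good tree.

Simultaneous unboundedness needs only one check per counter, and then (B) is the negation of (A). In general both statements may hold. The next theorem shows that (A) itself is undecidable: let $a$ increment and let the leaves check.

**Theorem 3.** The following problems are undecidable.

1. Given an order-2 scheme $G$, does $L(G)$ contain, for every $n$, a tree with at least $n$ letters $a$ on every branch? This is the diagonal problem for trees of [3], with one letter.
2. Given a deterministic order-2 scheme, is its tree accepted by a certain fixed alternating B-automaton? The automaton has one state, one counter, no resets and a trivial parity condition.
3. Given an order-3 scheme generating words in $(a^*\#)^+$, does it generate, for every $n$, a word all of whose $a$-blocks have length at least $n$?

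Order 2 is optimal in parts 1 and 2, since order-1 schemes are safe and [3] applies to them.

I do not settle the computability of the full downward closure of an unsafe tree language with unbounded Strahler numbers, and I claim no complexity bounds. Theorem 3 shows that the route taken in [3] is closed for unsafe schemes.

## 2. Schemes

The sorts are $o$, of order 0, and $(\alpha_1,\dots,\alpha_k)\to o$ for $k\ge1$, of order $1+\max_i\operatorname{ord}(\alpha_i)$. Ground terms $M,U$ and function terms $H,A$ are the well-sorted expressions
$$M::=z\mid X\mid a(M_1,\dots,M_k)\mid\textstyle\sum_{i\in J}M_i\mid H(K_1,\dots,K_k),\qquad H::=f\mid X\mid\lambda\vec x.M .$$
Here $z,f$ are variables, $X$ is a nonterminal, $a$ is a letter, and the $K_i$ are terms of any sort. Sums are finite, possibly empty, and denote nondeterministic choice.

A *scheme* has finitely many nonterminals, each with a closed right-hand side of its sort, and a closed ground start term. Its order is the largest order of the sort of a subterm. This is the usual notion, up to $\eta$-expansion and $\lambda$-lifting.

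A *head step* $M\to M'$ selects a summand, replaces a nonterminal in head position by its right-hand side, or contracts $(\lambda\vec x.M)(\vec K)$ to $M[\vec K/\vec x]$. For ground terms with only ground free variables, the languages $L(M)$ are defined inductively:

- $z\in L(z)$;
- $a(t_1,\dots,t_k)\in L(a(M_1,\dots,M_k))$ if $t_i\in L(M_i)$ for all $i$;
- $L(M')\subseteq L(M)$ if $M\to M'$.

The language $L(G)$ is that of the start term.

In proofs we also use the ground term $\mathsf{let}\ z=U\ \mathsf{in}\ M$, whose language is by definition $L(M[U/z])$. It does not contribute to the order. Input schemes contain no lets.

We need three standard facts.

**(S1) Substitution.** The trees in $L(M[U/z])$ are exactly those obtained from a tree in $L(M)$ by replacing its $z$-leaves independently by trees in $L(U)$. This follows by induction on derivations: unless $M=z$, the rules applicable to $M[U/z]$ are the instances of those applicable to $M$. Decomposing a derivation in this way does not increase its height.

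**(S2) Products.** Given $G$ and a nondeterministic top-down tree automaton, one can compute a scheme generating the accepting runs on trees of $L(G)$. A run is a tree labelled by transitions. Make one copy of each variable and nonterminal per state, and pass all copies of each argument. In state $q$, replace a letter by the sum of its transitions from $q$.

**(S3) Normal form.** Inlining lets preserves languages, since it only removes the let-steps from derivations. Hence every scheme of order at least 1 is equivalent to a *normal* scheme of the same order. In a normal scheme all nonterminals have function sorts (add a dummy ground argument), and all ground arguments of calls are variables (introduce lets). Head steps preserve normality.

We write normal calls as $H(\vec A,\vec z)$ and abstractions as $\lambda\vec f\vec z.M$, listing the function arguments first.

## 3. Proof of the gap theorem

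**Proposition 4.** From a scheme $G$ of order $m\ge1$ over a counter alphabet, one can compute a let-free scheme $G^\dagger$ of order at most $m-1$, with the same number of counters, such that:

- **(a)** if $L(G^\dagger)$ contains an $n$-good tree, then so does $L(G)$;
- **(b)** for nondecreasing $F$ and $F'(r)=2^{2r(F(r)+3)+1}$, if $L(G)$ contains an $F'$-good tree, then $L(G^\dagger)$ contains an $F$-good tree.

*Proof of Theorem 2 from Proposition 4.* Iterating the proposition gives a let-free scheme $G_0$ of order 0, which is a regular tree grammar.

We use the following theorem of Colcombet and Löding [5]. Consider MSO sentences that may also contain positive occurrences of atoms $|Y|\le n$. It is decidable whether, for some $n$, such a sentence holds in all finite trees.

Apply this to the sentence "the tree is not in $L(G_0)$, or some check has value at most $n$". This decides (A) for $G_0$. If (A) holds for $G_0$, it holds for $G$ by (a). Otherwise $L(G_0)$ has no $F$-good tree for some constant $F$, and (b) gives (B) for $G$. ∎

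The construction removes ground arguments, as in [1, 4, 13]. It gives each function argument a summary of the path to its use, much as Kobayashi and Ong [8] do with priorities. The new points are the six demands below and the separation argument in §3.4. Together they let one new counter certify unboundedly many checks of an old one.

### 3.1 Demands

A *demand* is one of the formal expressions
$$0,\quad N,\quad D,\quad D+1,\quad N-D,\quad N-D-1 .$$
It expresses a lower bound on a counter of $G$ in terms of the target $n$ and the value $d$ of the corresponding counter of $G^\dagger$. For fixed $n$, let $\langle e\rangle_d$ be the value of $e$ at $N=n$ and $D=d$, truncated to the interval $[0,n]$.

For an operation $\omega$ on the *new* counter, the relation $\sim_\omega$ consists of $(0,0)$, $(N,N)$ and the following pairs.

| $\omega$ | further pairs |
|---|---|
| $\mathsf{nop}$ | all $(e,e)$ |
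| $\mathsf{res}$ | $(0,\ D)$ and $(N,\ N-D)$ |
| $\mathsf{inc}$ | $(D+1,\ D)$ and $(N-D-1,\ N-D)$ |
| $\mathsf{chk}$ | $(D+1,\ N)$ and $(N-D-1,\ 0)$ |

For an operation $\omega$ on the *old* counter, put $e\rhd_\omega0$ always, $e\rhd_\omega e$ if $\omega\ne\mathsf{res}$, and
$$D\rhd_{\mathsf{inc}}D+1,\qquad N-D-1\rhd_{\mathsf{inc}}N-D .$$
The following two facts hold by inspection.

**(D1)** Suppose $e\sim_\omega e'$ and $\omega$ changes $d$ to $d'$, with $d\ge n$ if $\omega=\mathsf{chk}$. Then $\langle e\rangle_d=\langle e'\rangle_{d'}$.

**(D2)** Suppose $e\rhd_\omega e'$ and $\omega$ changes $c$ to $c'$. If $c\ge\langle e\rangle_d$, then $c'\ge\langle e'\rangle_d$.

Let $Q$ be the set of $s$-tuples of demands, and extend all this notation componentwise. For a letter $a$, write $\rhd_a$ for the relation given by its operation vector. A tuple $q$ *permits* $a$ if $q_j=N$ whenever $a$ checks counter $j$.

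### 3.2 The translation

Assume that $G$ is normal. Let $\mathbb M$ be the finite monoid of binary relations on $Q$, composed from left to right, with identity $1$. For $P\subseteq Q$ and $\mu\in\mathbb M$, let $P\mu$ be the image of $P$ under $\mu$.

An *environment* $\rho$ maps ground variables to subsets of $Q$ and function variables to elements of $\mathbb M$. Define $\rho\mu$ pointwise, and write $\rho\omega$ when $\mu$ is $\sim_\omega$.

Let the function sort $\alpha$ have function arguments of sorts $\beta_1,\dots,\beta_k$, and $l$ ground arguments. Its *indices* are the elements of $\mathbb M\times Q\times(2^Q)^l$. The sort $\alpha^\dagger$ has one argument of sort $\beta_i^\dagger$ for each $i$ and each index of $\beta_i$. It is $o$ if $k=0$. Thus $\operatorname{ord}(\alpha^\dagger)=\operatorname{ord}(\alpha)-1$.

Each function variable $f$ and nonterminal $X$ gets a copy $f_\iota$ or $X_\iota$ for every index $\iota$. For $\iota=(\mu,p,\vec P)$, translate function terms by
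$$[f]^\rho_\iota=f_{(\rho(f)\mu,\,p,\,\vec P)},\qquad [X]^\rho_\iota=X_\iota,$$
$$[\lambda\vec f\vec z.M]^\rho_\iota=\lambda(f_{i,\kappa})_{i,\kappa}.\ [M]_p^{\rho\mu,\ \vec f\mapsto1,\ \vec z\mapsto\vec P}.$$
For $p\in Q$, translate calls and sums by
$$[H(\vec A,\vec z)]^\rho_p=[H]^\rho_{(1,p,\rho(\vec z))}\big(([A_i]^\rho_\kappa)_{i,\kappa}\big),\qquad \Big[\sum_iM_i\Big]^\rho_p=\sum_i[M_i]^\rho_p .$$
Here $\kappa$ ranges over the indices of the $i$-th function argument. An application to no arguments means its head. An abstraction over no variables means the one-element sum containing its body.

The letters of $G^\dagger$ are the vectors $\omega\in\Omega$, at each of the finitely many ranks needed. Each remaining term is translated into a sum over all $\omega,q$ with $p\sim_\omega q$:

- $[z]^\rho_p$ has the leaf $\omega$ as a summand if $q\in(\rho\omega)(z)$.
- $[a(M_1,\dots,M_k)]^\rho_p$ has the summand $\omega([M_1]^{\rho\omega}_{p_1},\dots,[M_k]^{\rho\omega}_{p_k})$ whenever $q$ permits $a$ and $q\rhd_ap_i$ for all $i$.
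- $[\mathsf{let}\ z=U\ \mathsf{in}\ M]^\rho_p$ has, for each $P\subseteq Q$, the summand
$$\omega\big([M]_q^{\rho\omega,\ z\mapsto P},\ ([U]^{\rho\omega}_{p'})_{p'\in P}\big).$$

If $X$ has right-hand side $H$, then $X_\iota$ has right-hand side $[H]^\emptyset_\iota$. If $S$ is the start term of $G$, the start term of $G^\dagger$ is $[S]^\emptyset_{\vec0}$.

**Lemma 5.** Let $M$ be a normal sum or call with only ground free variables. The head reducts of $[M]^\rho_p$ are exactly the terms $[M']^\rho_p$ with $M\to M'$.

*Proof.* This is immediate for sums and for calls of nonterminals. Let $M=(\lambda\vec f\vec z.M_0)(\vec A,\vec y)$. Put
$$\theta=[\vec A/\vec f,\ \vec y/\vec z],\qquad \theta^\dagger=\big[[A_i]^\rho_\kappa/f_{i,\kappa}\big]_{i,\kappa},\qquad \rho_0=(\rho,\ \vec f\mapsto1,\ \vec z\mapsto\rho(\vec y)).$$
For every subterm $K$ of $M_0$, every $\nu\in\mathbb M$, every environment $\sigma$ for the variables bound around $K$, and every subscript, we claim
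$$\big([K]^{\rho_0\nu,\sigma}\big)\theta^\dagger=[K\theta]^{\rho\nu,\sigma}.$$
Use induction on $K$. Each clause only multiplies the environment by an element of $\mathbb M$ and extends $\sigma$, so the form of the two environments is preserved. The variables $z_i$ and $y_i$ carry equal sets. For $K=f_i$, the claim is
$$[A_i]^\rho_{(\nu\mu,p,\vec P)}=[A_i]^{\rho\nu}_{(\mu,p,\vec P)},$$
which holds in each of the three clauses for function terms. Now take $K=M_0$ and $\nu=1$. ∎

### 3.3 Proof of Proposition 4(a)

Fix $n$. A closed ground term *meets* $c\in\mathbb N^s$ if it generates a tree whose checks all have value at least $n$ when the counters start at $c$. This property is preserved when $c$ increases.

*Claim.* Let $M$ be normal with only ground free variables, and let $\theta$ replace them by closed terms. Suppose that $[M]^\rho_p$ meets $d$, and that $\theta(z)$ meets $\langle p'\rangle_d$ for all $z$ and all $p'\in\rho(z)$. Then $M\theta$ meets $\langle p\rangle_d$.

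We use induction on the derivation of the tree witnessing that $[M]^\rho_p$ meets $d$. For sums and calls, apply Lemma 5.

In the other cases the derivation selects a summand, given by $\omega$ and $q$. Let $\omega$ change $d$ to $d'$. Its checks succeed, so (D1) gives $\langle p\rangle_d=\langle q\rangle_{d'}$. By (D1) again, $\theta$ satisfies the hypothesis for $\rho\omega$ and $d'$.

- If $M=z$, then $q\in(\rho\omega)(z)$, which gives the claim.
- If $M=a(M_1,\dots,M_k)$, each $M_i\theta$ meets $\langle p_i\rangle_{d'}$ by induction. Start the counters at $\langle q\rangle_{d'}$. The checks of $a$ succeed because $q$ permits $a$. By (D2), the $i$-th child starts at or above $\langle p_i\rangle_{d'}$.
- If $M=\mathsf{let}\ z=U\ \mathsf{in}\ M_0$, then by induction $U\theta$ meets $\langle p'\rangle_{d'}$ for all $p'\in P$. Apply the induction hypothesis to $M_0$, extending $\theta$ by $z\mapsto U\theta$.

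The claim for the start term, with $p=\vec0$ and $d=\vec0$, is (a). ∎

### 3.4 Proof of Proposition 4(b)

**Step 1: let-trees.** The *let-trees* of a normal term are defined like the trees of its language, except that lets are kept. A let-tree of $\mathsf{let}\ z=U\ \mathsf{in}\ M$ has a let-node at its root. Its first child, the *body*, is the root of a let-tree of $M$. For each $z$-leaf of that tree there is one further child, the *copy* matched with the leaf, which is the root of a let-tree of $U$.

The *execution tree* $E$ of a let-tree $T$ has the same nodes as $T$. In $E$:

- a letter node keeps its children;
- a let-node has its body as its only child;
- a bound variable has its matched copy as its only child.

By (S1) and induction on derivation height, every tree in $L(G)$ arises from some such $E$ by contracting the let-nodes and variables. Fix $T$ and $E$ giving an $F'$-good tree.

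Write $T_v$ for the set of $T$-descendants of $v$, including $v$. An $E$-edge entering a node starts in the $T$-subtree of that node's $T$-parent. This gives the first property below.

**(P1)** An $E$-path from the root can enter $T_v$ only at $v$. It therefore visits $T_v$ in at most one contiguous stretch.

**(P2)** Such a path visits at most one child of a letter node. At a let-node it can visit only the body and, afterwards, at most one copy. Indeed, copies are entered only from the subtree of the body, which is left at most once.

We write $[u,u')$ for the $E$-path from $u$ to $u'$ with $u'$ removed.

**Step 2: the required annotation.** We will give each node $w$ an entry tuple $p_w\in Q$, an exit tuple $q_w\in Q$ and a vector $\omega_w\in\Omega$ such that:

- **(R1)** $p_{\mathrm{root}}=\vec0$, and $p_w\sim_{\omega_w}q_w$ for all $w$.
- **(R2)** If $w$ has letter $a$, then $q_w$ permits $a$, and $q_w\rhd_ap_u$ for every child $u$. If $w$ is a let-node with body $b$, then $q_w=p_b$.
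- **(R3)** Suppose a leaf $x$ is matched with a copy $u$ of a let-node with body $b$. Then $(p_u,q_x)$ belongs to the composition of the relations $\sim_{\omega_w}$ along the $T$-path from $b$ to $x$, both ends included.

Suppose such an annotation is given. At each let-node, let $P$ be the set of entry tuples of its copies, and keep one copy for each element of $P$. Relabel each remaining node $w$ by $\omega_w$. By Lemma 5 and the last three clauses of the translation, the result belongs to $L(G^\dagger)$. Condition (R3) supplies the side condition at variables.

Let $r_j$ be the number of $j$-checks in the original tree. Deleting subtrees does not change the values of the remaining checks, and $F$ is nondecreasing. So it suffices that $T$, labelled by the $\omega_w$, has at most $r_j$ checks of counter $j$, each of value $F(r_j)$.

All these requirements are componentwise. From now on we fix one counter and let $r$ be its number of checks. The words increment, reset and check refer to the original letters acting on this counter.

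**Step 3: ladders.** For a check $v$, let $\pi_v$ be the maximal reset-free $E$-path ending at $v$. A *ladder of length $h$* for $v$ is a sequence $u_0,\dots,u_h$ of nodes occurring in this order on $\pi_v$. Each $[u_{i-1},u_i)$ must contain an increment, and the ladder must be of one of two kinds:

- *descending:* $u_i\in T_{u_{i-1}}$ for $1\le i\le h$;
- *ascending:* each $u_i$ is a copy of a let-node $\ell_i$ with body $b_i$, and $\ell_{i-1}\in T_{b_i}$ for $1\le i\le h$.

*Claim.* A check $v$ of value at least $2^{2h+1}$ has a ladder of length $h$.

We use a heavy-path argument, as in [10]. Let $V$ be the set of increments on $\pi_v$. Walk down $T$ from the root, always moving to a child $w$ that maximizes $|V\cap T_w|$, until this count is 1. By (P2), the count drops only in three situations:

1. We leave a node of $V$.
2. We move from a let-node to a copy, and the subtree of the body meets $V$.
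3. We move from a let-node to its body, and the subtree of a copy meets $V$.

Each drop at most halves the count, so there are at least $2h+1$ drops.

Suppose $h+1$ drops are of kinds 1 or 2. Let $u_0,\dots,u_h$ be the nodes moved to. By (P1), they lie on the $E$-path to $v$. The elements of $V$ lost on moving to $u_i$ precede $u_i$ on that path, and for $i\geq 1$ they lie in $T_{u_{i-1}}$. This gives a descending ladder.

Otherwise $h+1$ drops are of kind 3. Call their let-nodes $\ell_h,\dots,\ell_0$ from top to bottom, and let $u_i$ be the copy of $\ell_i$ whose subtree meets $V$. The node $u_i$ comes after the elements of $V$ in $T_{b_i}$, so it lies on $\pi_v$. For $i\ge1$, the set $T_{u_{i-1}}\subseteq T_{b_i}$ meets $V$ and is visited before $u_i$. This gives an ascending ladder and proves the claim.

**Step 4: separating the ladders.** The *thread* of a ladder is the $E$-path from $u_0$ to $u_h$. Its *sites*, listed from top to bottom in $T$, and its *zone* are as follows.

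| kind | sites | zone |
|---|---|---|
| descending | $u_0,\dots,u_h$ | $(T_{u_0}\setminus T_{u_h})\cup\{u_h\}$ |
| ascending | $b_h,\dots,b_0$ | $(T_{\ell_h}\setminus T_{b_0})\cup\{b_0\}$ |

The zone is connected in $T$ and contains the sites. By (P1), it also contains the thread.

Put $h=F(r)+1$. By Step 3 and the choice of $F'$, every check has a ladder of length $r(h+2)$. Cut it into $r$ ladders of length $h$, skipping one node between consecutive pieces. These $r$ candidates have pairwise disjoint zones.

We now select one candidate per check so that all selected zones are disjoint. Among the remaining candidates, select one whose zone $Z$ has the deepest root. Discard the other candidates for its check, and all candidates whose zones meet $Z$. Then repeat.

A remaining zone that meets $Z$ contains the root of $Z$, because it is connected and its own root is no deeper. So every other check loses at most one candidate per round, and all $r$ checks receive a ladder.

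A ladder *covers* a node $w$ if $w$ is an $E$-descendant of $u_h$, possibly $u_h$ itself, and $[u_h,w)$ contains no reset. Process the selected ladders by increasing $E$-depth of $u_0$. Drop a ladder if its first node is covered by a ladder already kept. From now on we consider only kept ladders. They have two properties.

- *Every check is covered.* Either its own ladder covers it, or the ladder responsible for dropping that one does.
- *On a thread, only the last node is covered.* Threads are disjoint. So another ladder covering a node of the thread would have been processed earlier and would cover the first node of the thread.

**Step 5: the annotation.** Give the sites of each ladder, from top to bottom, the operations
$$\mathsf{res},\ \mathsf{inc},\ \dots,\ \mathsf{inc},\ \mathsf{chk}.$$
All other nodes get $\mathsf{nop}$. There are at most $r$ new checks. Since zones are connected and disjoint, each has value $h-1=F(r)$.

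Define the demands as follows.

- *Outside threads*, $p_w=q_w=N$ if $w$ is covered, and $p_w=q_w=0$ otherwise.
- *On a descending thread*, $p_{u_0}=0$ and $q_{u_h}=N$. From the exit of $u_{i-1}$ to the entry of $u_i$, the demand is $D$ up to and including the first increment of $[u_{i-1},u_i)$, and $D+1$ afterwards.
- *On an ascending thread*, $p_{u_h}=q_{u_h}=N$. On $[u_{i-1},u_i)$, both demands are $N-D-1$ up to and including the first increment, and $N-D$ afterwards.

**Step 6: verification.** The root has entry demand 0. At descending sites, (R1) uses the pairs $(0,D)$, $(D+1,D)$ and $(D+1,N)$. Ascending sites precede their own thread and lie on no other, so they use $(0,0)$ or $(N,N)$. Every other node has operation $\mathsf{nop}$ and $p_w=q_w$. This proves (R1).

Checks are covered, so their exit demand is $N$, as (R2) requires. Each remaining condition in (R2) and (R3) concerns one $E$-edge from a node $w$ to a node $u$.

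*Case 1: the edge is not on a thread.* Suppose first that $w$ is a non-final node of a thread. Then $w$ has at least two $E$-children, so it is a letter node. The node $u$ is uncovered and is not a copy. Hence $p_u=0$, which is always allowed.

Otherwise $q_w$ is $N$ or $0$ according to whether $w$ is covered. Moreover, $u$ is covered exactly when $w$ is covered and is not a reset. Unless $u$ begins an ascending thread, $p_u$ is likewise $N$ or $0$ according to whether $u$ is covered. Then (R2) is immediate, and (R3) holds because every $\sim_\omega$ contains $(0,0)$ and $(N,N)$.

If $u$ begins an ascending thread, it is uncovered, so $q_w=0$. The path in (R3) starts at $b_0$, where we use $N-D-1\sim_{\mathsf{chk}}0$. After that we use $(0,0)$.

*Case 2: the edge is on a thread, with $w\in[u_{i-1},u_i)$.* Threads contain no resets, so (R2) follows from the definition of the demands. For (R3), let $w$ be a variable matched with $u$, and let $b$ be the corresponding body.

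- If the ladder is descending, then $u$ is a proper $T$-descendant of $u_{i-1}$, and hence so is its sibling $b$. Also $w\notin T_{u_i}$. The $T$-path from $b$ to $w$ therefore stays in the zone and contains no site. Since $p_u=q_w$, (R3) holds.
- If the ladder is ascending and $u\ne u_i$, use the inclusion $[u_{i-1},u_i)\subseteq T_{b_i}\setminus T_{b_{i-1}}$. The copy $u$ is a proper descendant of $b_i$, and so is $b$. Again the path stays in the zone and contains no site, and $p_u=q_w$.
- If the ladder is ascending and $u=u_i$, then $b=b_i$ is the only site on the path, and $q_w=N-D$. For $i<h$ use $N-D-1\sim_{\mathsf{inc}}N-D$. For $i=h$ use $N\sim_{\mathsf{res}}N-D$.

This proves Proposition 4, and hence Theorem 2. ∎

## 4. Proof of Theorem 1

We use the enumerate-and-test method of [15, 3], with Theorem 2 as the test. The patterns below are a special case of the tree ideals in [6].

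*Patterns* are given by
$$P::=a(P_1,\dots,P_l)\mid C^*[P],$$
where $C$ is a nonempty composition of elementary contexts $a(P_1,\dots,\square,\dots,P_l)$, each with one hole.

An *instance* of $a(P_1,\dots,P_l)$, or of a context, is obtained by replacing its subpatterns by instances. An instance of $C^*[P]$ is a tree $c_1[\cdots c_h[t]\cdots]$, where the $c_i$ are instances of $C$, the tree $t$ is an instance of $P$, and $h\ge0$ is the *iteration count*. All choices are independent.

Let $P(n)$ be the instance in which all iteration counts equal $n$. By induction on $P$, every instance embeds in some $P(n)$, and $P(n)$ embeds in every instance whose counts are all at least $n$.

**Lemma 6.** It is decidable whether all instances of $P$ belong to ${\downarrow}L(G)$.

*Proof.* Take one counter for each occurrence of a star in $P$. Whenever star $j$ is expanded into $c_1[\cdots c_h[t]\cdots]$, mark the roots of the $c_i$ with an increment of counter $j$, and the root of $t$ with a $j$-check. A branch meets at most one expansion of any given star, so this check has value $h$.

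The marked instances form a regular language. A finite automaton can therefore guess a marked instance together with an embedding into its input tree. It performs the marked operations at the image nodes and $\mathsf{nop}$ elsewhere. Apply Theorem 2 to the scheme, given by (S2), that generates its runs on $L(G)$.

If the answer is (A), then for each $n$ an instance with all counts at least $n$ lies in ${\downarrow}L(G)$. Hence all instances do.

Suppose the answer is (B), witnessed by $F$. Choose iteration counts from the outermost stars inwards. The number $r_j$ of expansions of star $j$ depends only on the counts of enclosing stars, so we may give each of these expansions the count $F(r_j)$. The resulting marked instance is $F$-good. An embedding of it into a tree of $L(G)$ would give an $F$-good run. So this instance is not in ${\downarrow}L(G)$. ∎

**Lemma 7.** Given a regular language $R\subseteq\mathcal S_k$, one can compute finitely many patterns whose instances together have downward closure ${\downarrow}R$.

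*Proof.* Take a top-down automaton for $R$ in which every state occurs in an accepting run. Let $R_q$ be the language of state $q$. States in the same strongly connected component have the same set ${\downarrow}R_q\subseteq\mathcal S_k$. We construct patterns for the components from the bottom up.

No transition from $q$ has two children with states in the component of $q$. Otherwise, for every $t\in{\downarrow}R_q$, this set would contain a tree with two disjoint copies of $t$, and its Strahler numbers would be unbounded. So each transition is an *exit*, with no child in the component, or a *loop*, with exactly one.

Substitute patterns for the lower states in all possible ways. Exits yield patterns $P$, and loops yield elementary contexts. Let $C$ be the composition of all these contexts, in any order. Assign to the component the patterns $C^*[P]$, or the patterns $P$ if there is no loop.

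A tree of $R_q$ consists of a sequence of loops followed by an exit. It embeds in an instance that uses one iteration of $C$ per loop. Conversely, ${\downarrow}R_q$ contains the instances of the exit patterns and is closed under the instances of each elementary context. So it contains all instances. ∎

*Proof of Theorem 1.* Enumerate the regular languages $R\subseteq\mathcal S_k$. For each of them, test whether
$$R\subseteq{\downarrow}L(G)\qquad\text{and}\qquad L(G)\cap{\uparrow}(\mathcal S_k\setminus R)=\emptyset .$$
The first test is effective by Lemmas 6 and 7. For the second, the upward closure of a regular language is effectively regular, so (S2) reduces it to emptiness for schemes. Emptiness is decided by Theorem 2 with no counters.

Both tests succeed exactly when $R={\downarrow}L(G)\cap\mathcal S_k$. By Kruskal's theorem $\sqsubseteq$ is a well-quasi-order, so every downward-closed set is regular and the search terminates.

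If the Strahler numbers in $L(G)$ are bounded, emptiness tests find a $k$ with $L(G)\subseteq\mathcal S_k$. The automaton computed for this $k$ recognizes ${\downarrow}L(G)$. ∎

Theorem 2 also gives a decidable counterpart to part 3 of Theorem 3.

**Corollary 8.** For a scheme of any order generating words in $(a^*\#)^+$, it is decidable whether, for every $n$, it generates a word with at least $n$ blocks of length at least $n$.

*Proof.* Let an automaton select some nonempty blocks. In each selected block, counter 1 is reset at the first $a$, incremented at the others, and checked at the closing $\#$. Counter 2 counts the selected blocks and is checked once, at the end. Apply Theorem 2 to the runs.

Statement (A) implies the property. Conversely, if the property holds, then for any $F$ we can select $F(1)$ blocks, each longer than $F(F(1))$, so (B) is false. ∎

## 5. Proof of Theorem 3

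### 5.1 An undecidable closure problem

Let $x,y$ be $k$-tuples of variables. A *closure formula* $\Psi(x,y)$ is built with $\wedge$ and $\vee$ from atoms $(g_1,\dots,g_k)\in I$, where each $g_i$ is $0$, a variable, or a variable plus one. A *solution* is a finite, nonempty, downward-closed set $I\subseteq\mathbb N^k$ such that $\Psi(x,y)$ holds for all $x,y\in I$.

**Lemma 9.** It is undecidable whether a closure formula has a solution.

*Proof.* For downward-closed $I$, decreasing $x$ and $y$ preserves the truth of $\Psi$. So a finite, nonempty, downward-closed $I$ is a solution exactly when $\Psi$ holds for its *maximal* elements.

If $w$ is maximal in $I$, then
$$g\le w_i\iff w[i:=g]\in I,$$
where $w[i:=g]$ is $w$ with its $i$-th coordinate replaced by $g$. On maximal elements, the comparisons $\le$ and $<$ between coordinates of $x,y$ are therefore expressible by atoms. Their negations are again such comparisons. We may thus use arbitrary Boolean combinations of comparisons in $\Psi$, including true and false.

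We reduce from the following tiling problem, which is undecidable by the usual encoding of halting computations. We are given a finite set $\Theta$ of tiles, relations $\mathit{Hor},\mathit{Ver}\subseteq\Theta^2$, and sets $B_1,\dots,B_4\subseteq\Theta$. We ask whether some nonempty finite rectangle can be tiled so that:

- horizontally adjacent tiles satisfy $\mathit{Hor}$, and vertically adjacent tiles satisfy $\mathit{Ver}$;
- the last column, first column, last row and first row use only tiles from $B_1$, $B_2$, $B_3$ and $B_4$, respectively.

Use coordinates $1,2,3,4$ and one coordinate for each tile. Let $\mathbf 1_i$ be the unit vector of coordinate $i$. Write $I(g_1,g_2,g_3,g_4)$ for the atom whose remaining coordinates are 0. For $\tau\in\Theta$, let $\tau(x)$ say that $x_\sigma<x_\tau$ for all tiles $\sigma\neq\tau$.

Let $\Psi$ be the conjunction of:

1. $(x_1<y_1\leftrightarrow y_2<x_2)\wedge(x_3<y_3\leftrightarrow y_4<x_4)$;
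2. $\bigvee_{\tau\in\Theta}\tau(x)$;
3. $I(x_1,x_2,y_3,y_4)$;
4. $(x_1<y_1\wedge x_3=y_3)\to I(x_1+1,y_2+1,0,0)\vee\bigvee_{(\sigma,\tau)\in\mathit{Hor}}(\sigma(x)\wedge\tau(y))$;
5. $(x_3<y_3\wedge x_1=y_1)\to I(0,0,x_3+1,y_4+1)\vee\bigvee_{(\sigma,\tau)\in\mathit{Ver}}(\sigma(x)\wedge\tau(y))$;
6. $\big((x_i+1)\mathbf 1_i\in I\big)\vee\bigvee_{\tau\in B_i}\tau(x)$, for $i=1,2,3,4$.

Suppose $(\tau_{ij})$ tiles $\{0,\dots,p\}\times\{0,\dots,q\}$. The vectors
$$(i,\ p-i,\ j,\ q-j,\ 0,\dots,0)+\mathbf 1_{\tau_{ij}}$$
form an antichain, so they are the maximal elements of their downward closure $I$. They satisfy 1–3. In 4 and 5, under the premise, the $I$-atom holds unless the two cells are adjacent. In 6, it holds unless the cell is on the corresponding border. In these exceptional cases the tiling supplies the other disjunct. So $I$ is a solution.

Conversely, let $I$ be a solution and let $W$ be its set of maximal elements. Call the values of coordinate 1 on $W$ *columns*, and the values of coordinate 3 *rows*.

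For $x,y\in W$, condition 3 gives $w\in W$ with $w_1\ge x_1$, $w_2\ge x_2$, $w_3\ge y_3$ and $w_4\ge y_4$. Condition 1 forces $w_1=x_1$ and $w_3=y_3$. Thus every pair of a column and a row is represented in $W$. Choose a representative for each pair, and give that cell the unique tile provided by 2.

Let $x,y$ represent cells in the same row and in consecutive columns. If the $I$-atom in 4 held, some $w\in W$ would have $w_1>x_1$ and $w_2>y_2$. By 1, this gives $x_1<w_1<y_1$, which is impossible. So the two tiles satisfy $\mathit{Hor}$. The same argument applies to $\mathit{Ver}$.

On the $i$-th border, $x_i$ is the largest value of coordinate $i$ in $I$. Condition 6 therefore gives the border constraints. ∎

### 5.2 The scheme

Use a leaf $e$, a unary letter $a$ and a binary letter $b$. Identify $m\in\mathbb N$ with the *numeral* $a^m(e)$.

Translate a closure formula $\Psi$ into a ground term $\widehat\Psi(f,x,y)$ as follows. Replace $\wedge$ by $+$ and $\vee$ by $b$. Replace each atom $(g_1,\dots,g_k)\in I$ by $f(g_1,\dots,g_k)$, reading $0$ as $e$ and "plus one" as $a$.

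The scheme has one nonterminal $X$, of order 2, and start term $X(H_0)$, where
$$X=\lambda f.\ f(e,\dots,e)+X\Big(\lambda x.\ X\big(\lambda y.\ f(x)+f(y)+\widehat\Psi(f,x,y)\big)\Big),$$
$$H_0=\lambda x.\ x_1+\dots+x_k .$$
Here $x$ and $y$ are $k$-tuples of ground variables. The scheme is unsafe because $x$ is free in the innermost abstraction.

Fix $n$. Call a closed ground term *low* if each tree in its language has a branch with at most $n$ letters $a$. Directly from the definition:

- a sum is low exactly when all its summands are;
- $b(M,M')$ is low exactly when $M$ or $M'$ is;
- a call is low exactly when its head reduct is.

For a closed function term $H$ with $k$ ground arguments, put
$$I_H=\{x\in\mathbb N^k: H(x)\text{ is low}\}.$$
By (S1), this set is downward closed. We have $I_{H_0}=\{0,\dots,n\}^k$. Define
$$H_x=\lambda y.\ H(x)+H(y)+\widehat\Psi(H,x,y),\qquad H'=\lambda x.\ X(H_x).$$
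The three rules above give
$$X(H)\text{ is low}\iff \vec0\in I_H\text{ and }X(H')\text{ is low},\tag{1}$$
$$I_{H'}=\{x: X(H_x)\text{ is low}\},\tag{2}$$
$$I_{H_x}=\{y: x\in I_H,\ y\in I_H,\text{ and }\Psi(x,y)\text{ holds for }I=I_H\}.\tag{3}$$

**Lemma 10.** $X(H_0)$ is low if and only if $\Psi$ has a solution contained in $\{0,\dots,n\}^k$.

*Proof.* Suppose $X(H_0)$ is low. The family
$$\mathcal F=\{I_H:X(H)\text{ is low}\}$$
contains the finite set $I_{H_0}$. By (1), all its members are nonempty. Choose an inclusion-minimal member $I\subseteq I_{H_0}$, and choose $H$ with $I=I_H$ and $X(H)$ low.

By (1), $I_{H'}\in\mathcal F$. Let $x\in I_{H'}$. By (2), $I_{H_x}\in\mathcal F$, so it is nonempty. By (3), $x\in I$ and $I_{H_x}\subseteq I$. Minimality gives $I_{H_x}=I$.

We have also shown that $I_{H'}\subseteq I$, so minimality gives $I_{H'}=I$. Thus $I_{H_x}=I$ for every $x\in I$. By (3), $I$ is a solution.

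Conversely, let $I\subseteq I_{H_0}$ be a solution. Let $X^0$ be the function whose body is the empty sum. Obtain $X^{j+1}$ from the right-hand side of $X$ by replacing $X$ with $X^j$. We show by induction on $j$ that $X^j(H)$ is low whenever $I\subseteq I_H$.

This is clear for $j=0$. For the inductive step, let $I\subseteq I_H$ and $x\in I$. Since $\Psi$ is positive in $I$, (3) gives $I\subseteq I_{H_x}$. Hence $X^j(H_x)$ is low. As this holds for all $x\in I$, the induction hypothesis also shows that $X^j(\lambda x.X^j(H_x))$ is low. Finally $\vec0\in I$, so $X^{j+1}(H)$ is low.

Derivations are finite, so every tree of $L(X(H_0))$ belongs to some $L(X^j(H_0))$. Hence $X(H_0)$ is low. ∎

### 5.3 The three problems

**Part 1.** By Lemma 10, $\Psi$ has no solution exactly when, for every $n$, the scheme generates a tree with more than $n$ letters $a$ on every branch. Apply Lemma 9.

**Part 2.** Write all sums with a binary $+$, and regard $+$ as a letter. This gives a deterministic order-2 scheme.

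Consider the one-state alternating B-automaton in whose acceptance game Eve chooses a child at $b$, Adam chooses a child at $+$, and $a$ increments the counter. Eve's only objective is to keep the counter bounded. As in [3], a tree is accepted if, for some $n$, she has a strategy that keeps the counter at most $n$.

If the start term is low for $n$, Eve can keep the current term low by the three rules of §5.2. Ground variables are instantiated only by numerals, so $a$ occurs only in numerals. A low numeral is at most $n$, and therefore Eve wins with bound $n$.

If the start term is not low, Adam follows the derivation of a tree with more than $n$ letters $a$ on every branch. So the tree is accepted exactly when $\Psi$ has a solution.

**Part 3.** Apply the usual yield construction. Replace the sort $o$ by $o\to o$, take sums pointwise, and translate
$$e\mapsto\lambda w.\#(w),\qquad a(M)\mapsto\lambda w.a(M(w)),\qquad b(M,M')\mapsto\lambda w.M(M'(w)).$$
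Apply the start term to an end marker. The resulting word scheme has order 3.

A generated tree whose branches end in the numerals $m_1,\dots,m_l$ becomes the word $a^{m_1}\#\cdots a^{m_l}\#$. Part 3 therefore follows from the proof of part 1. ∎

## References

1. K. Asada, N. Kobayashi. On word and frontier languages of unsafe higher-order grammars. ICALP 2016.
2. A. Badyl, P. Parys. Extending the WMSO+U logic with quantification over tuples. CSL 2024.
3. D. Barozzini, L. Clemente, T. Colcombet, P. Parys. Cost automata, safe schemes, and downward closures. *Fundamenta Informaticae* 188(3):127–178, 2022.
4. L. Clemente, P. Parys, S. Salvati, I. Walukiewicz. The diagonal problem for higher-order recursion schemes is decidable. LICS 2016.
5. T. Colcombet, C. Löding. Regular cost functions over finite trees. LICS 2010, 70–79.
6. J. Goubault-Larrecq, S. Schmitz. Deciding piecewise testable separability for regular tree languages. ICALP 2016.
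7. M. Hague, J. Kochems, C.-H. L. Ong. Unboundedness and downward closures of higher-order pushdown automata. POPL 2016.
8. N. Kobayashi, C.-H. L. Ong. A type system equivalent to the modal mu-calculus model checking of higher-order recursion schemes. LICS 2009.
9. R. Mandel, C. Mascle, G. Zetzsche. The complexity of downward closures of indexed languages. LICS 2026; arXiv:2601.19466.
10. P. Parys. Intersection types and counting. ITRS 2016; full version arXiv:1701.05303.
11. P. Parys. The complexity of the diagonal problem for recursion schemes. FSTTCS 2017.
12. P. Parys. Recursion schemes, the MSO logic, and the U quantifier. *Logical Methods in Computer Science* 16(1), 2020.
13. P. Parys. Higher-order model checking step by step. ICALP 2021.
14. Y. Uezato. Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314, 2026.
15. G. Zetzsche. An approach to computing downward closures. ICALP 2015.
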